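# The Structure and Sub-Packetization of Optimal Exact-Repair Regenerating Codes With $k=d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the structure of the exact-repair regenerating codes with $k=d$ that attain an interior corner point of the optimal storage-bandwidth tradeoff. On any $d+1$ nodes, every such code, linear or not, is a layered code whose layers form block designs. It follows that the sub-packetization at the $m$-th corner is at least $\binom dm$ whenever $n\ge d+m$, and already for $n\ge d+2$ if repair is helper-independent. Determinant codes meet this bound, so their exponential sub-packetization cannot be reduced. Short codes behave differently. For $n=d+1$ and $n=d+2$, optimal codes correspond to 2-designs and 3-designs respectively, and a new construction for $n=d+2$ attains every interior corner with polynomial sub-packetization.

## I. Introduction

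A regenerating code [1] stores a message on $n$ nodes so that any $k$ nodes recover it, and any $d$ nodes can rebuild another one by sending a small amount of data each. Under exact repair, the rebuilt node must hold the same content as the lost one. The two ends of the storage-bandwidth tradeoff, the minimum storage (MSR) and minimum bandwidth (MBR) points, were studied first [2], [3]. Tian, Aggarwal and Vaishampayan [4] then showed that time-sharing between them can be beaten, by placing short erasure codes on the blocks of a combinatorial design. These are the layered codes; see also [5], [6].

For $k=d$ the tradeoff is now known. Layered codes attain it when $n=d+1$, and the determinant codes of Elyasi and Mohajer [7], [8] attain it for every $n$. The converse was proved for linear codes in [9], [10], [11], and for all codes by Tian [12]. The best published constructions for $k<d$, cascade and moulin codes [13], [14], extend determinant codes.

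The tradeoff says nothing about the sub-packetization, which is the number of symbols a node must hold. Low complexity was a stated aim of [4], where it was observed that a small design can reach the same operating point as the complete design with far fewer symbols. Determinant codes have no such option. At the $m$-th corner they store $\binom dm$ symbols per node, which is about $2^d/\sqrt d$ in the middle of the curve, although integrality alone would permit $d(m+1)$. Sub-packetization lower bounds have been studied extensively at the MSR point [15], [16], [17]. We know of none at the interior points beyond integrality.

In this work we show that the construction of [4] is forced: on any $d+1$ nodes, a code at an interior corner must be a layered code, even if its encoding and repair maps are nonlinear. Comparing different sets of $d+1$ nodes shows that the layers form designs of strength $\min(m+1,n-d+1)$. Table I lists the consequences. For linear codes, we extend the classification to the segments between the corners.

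**Table I.** Minimum sub-packetization at the $m$-th corner, $2\le m\le d-1$. Lower bounds count field symbols for linear codes and bits for arbitrary codes. Upper bounds are attained by linear codes over fields of polynomial size.

| System | Minimum sub-packetization |
|---|---|
| $n=d+1$ | fixed by the smallest 2-design; $d^{O(1)}$ |
| $n=d+2$ | fixed by the smallest 3-design; $d^{O(1)}$ |
| $d+3\le n<d+m$ | between the bound of Theorem 7 and $\binom dm$ |
| $n\ge d+m$ | exactly $\binom dm$ |
| $n\ge d+2$, helper-independent repair | exactly $\binom dm$ |

Our starting point is the fact, used by Tian [12] to drive an induction, that the converse inequality holds for every distribution of the message. An optimal code therefore minimizes the slack of that inequality over all distributions. Testing this minimality against a noisy observation of one node gives an inequality that runs opposite to Shearer's. This inequality fixes all joint entropies within a set of $d+1$ nodes, and then splits each node into independent symbols. Equality conditions were used earlier to constrain optimal codes in [3], for the cut-set bound, and in [18], for linear codes at one corner.

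All our lower bounds concern codes that attain the tradeoff exactly, and we do not treat $k<d$.

Section II gives definitions and known results, and Section III presents an example. Section IV contains the constructions. Section V proves the structure theorems, and Section VI derives the bounds on sub-packetization. Section VII concludes.

## II. Problem Definition and Preliminaries

### A. Definition of Exact-Repair Regenerating Codes

Let $I_n=\{1,\dots,n\}$. Throughout, $k=d<n$. A *repair group* is a set $D\subseteq I_n$ with $|D|=d+1$.

**Definition 1.** An $(n,d,d)$ exact-repair regenerating code has a message that is uniform on $N\ge2$ values, and satisfies the following conditions.

1. Node $i$ stores a function $W_i$ of the message, taking at most $N_d$ values.
2. Any $d$ nodes determine the message.
3. For every repair group $D$ and $j\in D$, each node $i\in D\setminus\{j\}$ sends a function $S^D_{i\to j}$ of $W_i$, taking at most $K$ values. These $d$ functions determine $W_j$.

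Repair is *helper-independent* [8] if $S^D_{i\to j}$ does not depend on $D$. The code is *linear* over $\mathbb F_q$ if all $W_i$ and $S^D_{i\to j}$ are $\mathbb F_q$-linear in the message.

Put $M=\log N$, $\alpha=\log N_d$ and $\beta=\log K$. Logarithms and entropies are to base $q$ for linear codes and to base 2 otherwise. We call $\alpha$ the *sub-packetization*. We write $W_A=(W_i)_{i\in A}$, abbreviate $A\setminus\{i\}$ to $A\setminus i$, and omit the superscript $D$ when it is fixed. The notation $X\equiv Y$ means that each variable is a function of the other.

### B. The Optimal Tradeoff

**Theorem 1** ([12], [8]). Every $(n,d,d)$ code satisfies $M\le d\alpha$ and
$$\binom{v+1}2M\le\binom v2(d+1)\alpha+\binom{d+1}2\beta,\qquad v=1,\dots,d.\tag{1}$$
For $1\le m\le d$ and every field of size $q\ge n$, there is a linear code with helper-independent repair, the determinant code, with parameters
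$$(M_m,\alpha_m,\beta_m)=\left(m\binom{d+1}{m+1},\ \binom dm,\ \binom{d-1}{m-1}\right).$$

The values $m=1$ and $m=d$ give the MBR and MSR points. From now on $2\le m\le d-1$ and $r=m+1$. We call a code *$m$-optimal* if $(M,\alpha,\beta)$ is proportional to $(M_m,\alpha_m,\beta_m)$, that is,
$$M=\frac{m(d+1)}{m+1}\,\alpha,\qquad d\beta=m\alpha.\tag{2}$$
Such a code meets (1) with equality for $v=m$.

### C. MDS Codes and Block Designs

An $(\ell,\kappa)$ MDS code over $Q$ letters is a set of $Q^\kappa$ words of length $\ell$ in which any $\kappa$ coordinates take each value exactly once. It need not be linear. If $\kappa,Q\ge2$, then $\ell\le Q+\kappa-1$. This follows by shortening to $\kappa=2$, since there are at most $Q-1$ mutually orthogonal Latin squares of order $Q$ [19].

A *$t$-design* in $S_\lambda(t,r,n)$ is a family of $r$-subsets of $I_n$, called blocks, such that every $t$-subset lies in exactly $\lambda$ blocks. Repeated blocks are allowed. For $s\le t$, every $s$-subset then lies in $\lambda_s=\lambda\binom{n-s}{t-s}/\binom{r-s}{t-s}$ blocks. We use two known results.

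**Proposition 1** ([20]). A nonempty design in $S_\lambda(2s,r,n)$ with $n\ge r+s$ has at least $\binom ns$ blocks.

**Proposition 2** ([21]). There is an absolute constant $c$ such that the following hold for all $1\le t\le r\le n$.

1. There is a nonempty $t$-design on $I_n$ with block size $r$ and at most $(cn)^{ct}$ blocks.
2. There is a nonempty set of at most $(cn)^{ct}$ permutations of $I_n$ that sends each ordered $t$-tuple of distinct points to every such tuple equally often.

For $n=d+1$, the layered code of [4] places an independent $(r,r-1)$ parity-check code on each block of a design in $S_\lambda(2,r,n)$. It is $m$-optimal, with $\beta=\lambda$, over any field.

## III. An Example $(8,6,6)$ Code

For $d=6$ and $m=3$, the determinant code has $(M,\alpha,\beta)=(105,20,10)$. We give a binary code on eight nodes with $(M,\alpha,\beta)=(21,4,2)$.

Label the nodes by $\mathbb Z_7\cup\{\infty\}$. The sets $\{\infty,i,i+1,i+3\}$ for $i\in\mathbb Z_7$, together with their complements, form a design in $S_1(3,4,8)$. Let $\omega\in\mathbb F_8$ satisfy $\omega^3=\omega+1$, and give both blocks with index $i$ the label $u_B=\omega^i$. The three blocks through any pair of nodes have indices $\{a,a-1,a-3\}$ for some $a$. Since $\omega^3+\omega^2+1\ne0$, their labels form a basis of $\mathbb F_8$ over $\mathbb F_2$.

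**Encoding:** A codeword consists of 56 bits $x_{j,B}$, one for each node $j$ and block $B\ni j$, subject to
$$\sum_{j\in B}x_{j,B}=0\ \text{ for each block }B,\qquad \sum_{B\ni j}x_{j,B}\,u_B=0\ \text{ for each node }j.\tag{3}$$
The check of the last node follows from the other checks, so we can encode $56-14-7\cdot3=21$ bits. The seven bits of a node satisfy three independent equations, so the node stores four.

**Repair:** Suppose node $j$ is repaired without node $l$. Four blocks contain $j$ but not $l$, and their block checks give four bits of node $j$. The node check gives the other three. Each helper lies in two of the four blocks, so it sends two bits.

**Reconstruction:** Any six nodes can repair the remaining two, and hence recover the codeword.

Theorem 5 below shows that this saving is fragile. With a ninth node, or with helper-independent repair, every code at this corner stores at least 20 bits per node.

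## IV. Code Constructions

### A. A Construction Based on 3-Designs

**Theorem 2.** Let $n=d+2$ and $q\ge\binom r2$. Every nonempty design in $S_\lambda(3,r,n)$ gives an $m$-optimal linear code over $\mathbb F_q$ with $\alpha=\lambda_1-\lambda_2$ and $\beta=\lambda_2-\lambda_3$.

*Proof.* Let the design have $b$ blocks. We first choose vectors $u_B\in\mathbb F_q^{\lambda_2}$ so that the $\lambda_2$ blocks through any pair of nodes receive a basis. Choose them one at a time. Each new vector must avoid at most $\binom r2\le q$ proper subspaces, and $q$ proper subspaces cannot cover a vector space over $\mathbb F_q$.

Define the code by (3), with $x_{j,B}\in\mathbb F_q$. The sum of all node checks is a combination of the block checks. Since $(n-1)\lambda_2=m\lambda_1$, the solution space has dimension at least
$$rb-b-(n-1)\lambda_2=m(b-\lambda_1).$$
Encode a message of $M=m(b-\lambda_1)$ symbols into this space. The $\lambda_1$ symbols of a node satisfy $\lambda_2$ independent equations, so $\alpha=\lambda_1-\lambda_2$.

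To repair $j$ without $l$, each helper $i$ sends $x_{i,B}$ for the $\lambda_2-\lambda_3$ blocks that contain $i$ and $j$ but not $l$. The block checks give $x_{j,B}$ for all $B\ni j$ with $l\notin B$. The vectors $u_B$ with $B\supseteq\{j,l\}$ form a basis, so the node check gives the rest. Any $d$ nodes can repair the other two, and so they recover the message.

Finally, the $b-\lambda_1$ blocks that miss a fixed node form a 2-design on $d+1$ points. Each point lies in $\alpha$ of them and each pair in $\beta$. Thus $(d+1)\alpha=r(b-\lambda_1)$ and $d\beta=m\alpha$, which is (2). ∎

By Proposition 2, we can take $\alpha=d^{O(1)}$, with an exponent independent of $m$. If $n-1$ is a prime power, the images of one $r$-set under $\mathrm{PGL}_2(n-1)$ form an explicit 3-design, and then $\alpha<n^3$.

### B. A Construction for $n=d+3$

Polynomial sub-packetization can also occur with three spare nodes. The use of trace polynomials below is inspired by the repair scheme of Guruswami and Wootters [22].

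**Proposition 3.** Let $n=2^e$ with $e\ge3$, and let $d=n-3$ and $m=n/2-1$. There is an $m$-optimal linear code over $\mathbb F_{2n}$ with $\alpha=n^{O(1)}$.

*Proof.* Let $\mathrm{Tr}(z)=\sum_{i=0}^ez^{2^i}$. Label the nodes by the $n$ elements $a\in\mathbb F_{2n}$ with $\mathrm{Tr}(a)=1$. Any three labels are linearly independent over $\mathbb F_2$. Node $a$ stores a polynomial $y_a$ of degree less than $n/4$, subject to the polynomial identity
$$\sum_a\mathrm{Tr}(ax)\,y_a(x)=0.$$
Only exponents in $[1,3n/4)\cup[n,5n/4)$ occur on the left, so there are at most $n-1$ constraints. We can therefore encode $n^2/4-n+1=m^2$ symbols. This is the value of $M$ in (2) for $\alpha=n/4$.

Suppose $a$ is repaired without the nodes $a'$ and $a''$. Exactly $n/4$ elements $x$ satisfy $\mathrm{Tr}(ax)=1$ and $\mathrm{Tr}(a'x)=\mathrm{Tr}(a''x)=0$. None of them is 0 or 1, so for each of them exactly $n/2$ nodes $z$ have $\mathrm{Tr}(zx)=1$. The identity expresses $y_a(x)$ as a sum of values held by $m$ helpers, and $y_a$ follows by interpolation. The total download is $m\alpha$. Any $d$ nodes recover the message by repairing the other three.

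The load of a helper depends on four nodes: the helper itself, $a$, $a'$ and $a''$. Take the direct sum of copies of the code, relabeled by the permutations in Proposition 2 with $t=4$. All loads become equal, so (2) holds. ∎

## V. The Structure of Optimal Codes

### A. Consequences of Equality

Fix a repair group $D$, and number its nodes $1,\dots,d+1$ in any order. Define
$$\Delta_v=\sum_{i<j}H(S_{i\to j})+\binom v2\sum_iH(W_i)-\binom{v+1}2H(W_D).$$

**Lemma 1.** For every distribution of the message and every $v\ge1$,
$$\Delta_v\ge I(S_{1\to2};W_{D\setminus\{1,2\}}).$$

The inequality $\Delta_v\ge0$ is due to Tian [12]. Lemma 1 only retains a term that his proof discards. The proof is given in the Appendix.

**Lemma 2.** Suppose a code meets (1) with equality for some $v\ge2$. Then the following hold in every repair group $D$, for distinct $i,j\in D$.

(a) $H(W_i)=\alpha$ and $H(S_{i\to j})=\beta$.

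(b) $S_{i\to j}$ is independent of $W_{D\setminus\{i,j\}}$.

(c) If $j\in C\subseteq D\setminus i$, then $I(W_i;W_C)-I(W_i;W_{C\setminus j})=I(S_{i\to j};W_C)$.

(d) For every finite random variable $Y$ jointly distributed with $W_i$,
$$\sum_{j\in D\setminus i}I(S_{i\to j};Y)\le v\,I(W_i;Y).\tag{4}$$

*Proof.* We have $H(W_D)=M$, $H(W_i)\le\alpha$ and $H(S_{i\to j})\le\beta$. Equality in (1) thus gives $\Delta_v\le0$ for every order of $D$. By Lemma 1, $\Delta_v=0$ for every order. This gives (a), and placing $i$ and $j$ first gives (b).

For (c), put $A=(C\setminus j)\cup\{i\}$, and consider the messages $S_{l\to j}$ with $l\in D\setminus(A\cup\{j\})$. By (b), each is independent of $W_{D\setminus\{l,j\}}$, which determines $W_A$ and all the other such messages. Hence these messages are jointly independent of $W_A$. Together with $(S_{i\to j},W_{C\setminus j})$, which is a function of $W_A$, they determine $W_j$. It follows that $I(W_i;W_j\mid S_{i\to j},W_{C\setminus j})=0$. Therefore
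$$I(W_i;W_j\mid W_{C\setminus j})=I(S_{i\to j};W_j\mid W_{C\setminus j})=I(S_{i\to j};W_C),$$
where the last step uses (b).

For (d), note that both sides of (4) depend only on the joint law of $(W_i,Y)$. We may therefore assume that $Y$ depends on the message only through $W_i$, so that $I(W_D;Y)=I(W_i;Y)$. Order $D$ with $i$ first. Apply Lemma 1 to the law of the message given $Y=y$, average over $y$, and subtract the result from $\Delta_v=0$. This yields
$$\sum_{l<j}I(S_{l\to j};Y)+\binom v2\sum_lI(W_l;Y)\le\binom{v+1}2I(W_i;Y).$$
Keep only the terms with $l=i$ on the left, and use $\binom{v+1}2-\binom v2=v$. ∎

### B. Codes at the Corner Points

**Theorem 3.** Consider any $m$-optimal code. For every $r$-subset $B\subseteq I_n$, there are an integer $q_B\ge1$ and functions $X_{i,B}$ of $W_i$, for $i\in B$, with the following properties.

1. The tuple $X_B=(X_{i,B})_{i\in B}$ is uniform on an $(r,r-1)$ MDS code over $q_B$ letters.
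2. In every repair group $D$, the tuples $X_B$ with $B\subseteq D$ are mutually independent, and together they determine the message.
3. In every repair group $D$, for distinct $i,j\in D$,
$$W_i\equiv(X_{i,B}:i\in B\subseteq D),\qquad S^D_{i\to j}\equiv(X_{i,B}:\{i,j\}\subseteq B\subseteq D).$$

In particular, the numbers $\lambda_B=\log q_B$ satisfy
$$\sum_{i\in B\subseteq D}\lambda_B=\alpha,\qquad\sum_{\{i,j\}\subseteq B\subseteq D}\lambda_B=\beta.\tag{5}$$
For a linear code, every $\lambda_B$ is an integer.

*Proof.* Fix $D$ and use Lemma 2 with $v=m$.

*Step 1: the joint entropies.* For $C\subseteq D\setminus i$, let $g_i(C)=I(W_i;W_C)$. Take $Y=W_C$ in (4), keep the terms with $j\in C$, and apply (c). We obtain
$$(|C|-m)\,g_i(C)\le\sum_{j\in C}g_i(C\setminus j).\tag{6}$$
Let $G_t$ be the average of $g_i(C)$ over all $i$ and all $C$ of size $t$. Averaging (6) gives $(t-m)G_t\le tG_{t-1}$. Also $G_d=\alpha$, because each node is determined by the other $d$. Downward induction for $t\ge m$, and nonnegativity for $t<m$, give
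$$G_t\ge\alpha\binom tm\Big/\binom dm,\qquad t=0,\dots,d.\tag{7}$$
On the other hand, the chain rule averaged over all orders of $D$, together with (2), gives
$$\sum_{t=0}^dG_t=(d+1)\alpha-M=\frac{(d+1)\alpha}{m+1}=\alpha\sum_{t=0}^d\binom tm\Big/\binom dm.$$
So (7) is an equality for every $t$. Consequently $g_i(C)=0$ when $|C|<m$, and (6) is an equality for every $i$ and every $C$ with $|C|>m$.

The first fact says that any $m$ nodes are mutually independent. Hence, for $|B|=r$, the number
$$\lambda_B:=r\alpha-H(W_B)=I(W_i;W_{B\setminus i})$$
does not depend on $i\in B$ or on $D$. It is an integer if the code is linear.

The second fact gives, by induction on $|C|$,
$$g_i(C)=\sum_{i\in B\subseteq C\cup\{i\}}\lambda_B.\tag{8}$$
Indeed, each $m$-subset of $C$ lies in exactly $|C|-m$ of the sets $C\setminus j$.

Taking $C=D\setminus i$ in (8) gives the first identity in (5). The same choice in (c) gives the second, since $I(S_{i\to j};W_{D\setminus i})=H(S_{i\to j})=\beta$.

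*Step 2: the symbols.* For $i\in B$, let $X_{i,B}$ be the conditional distribution of $W_{B\setminus i}$ given $W_i$, regarded as a function of $W_i$. This is the minimal sufficient statistic, and it does not depend on $D$. By sufficiency,
$$I(W_i;W_{B\setminus i}\mid X_{i,B})=0,\qquad H(X_{i,B})\ge I(X_{i,B};W_{B\setminus i})=\lambda_B.\tag{9}$$
Let $B\subseteq D$ and $j\in B\setminus i$. By (c) and Step 1,
$$I(S_{i\to j};W_{B\setminus i})=\lambda_B=I(W_i;W_{B\setminus i}).$$
Thus $I(W_i;W_{B\setminus i}\mid S_{i\to j})=0$, and the conditional distribution of $W_{B\setminus i}$ given $W_i$ depends only on $S_{i\to j}$. In other words, $X_{i,B}$ is a function of $S_{i\to j}$ for every $j\in B\setminus i$.

*Step 3: the symbols of one node are independent.* Fix $i$, and let $\mathcal F$ be a family of $r$-subsets of $D$ containing $i$. We show by induction on $|\mathcal F|$ that $Y=(X_{i,B})_{B\in\mathcal F}$ has independent coordinates. Assume $|\mathcal F|\ge2$, and put
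$$\sigma=\sum_{B\in\mathcal F}H(X_{i,B}),\qquad\delta=\sigma-H(Y)\ge0.$$
For $j\ne i$, let $\mathcal F_j=\{B\in\mathcal F:j\in B\}$. By Step 2, $I(S_{i\to j};Y)$ is at least the joint entropy of the symbols indexed by $\mathcal F_j$. If $\mathcal F_j\ne\mathcal F$, this entropy is $\sum_{B\in\mathcal F_j}H(X_{i,B})$ by induction. Otherwise it is that sum minus $\delta$.

The second case occurs for at most $m-1$ values of $j$, because $\mathcal F$ contains two distinct sets. Each $B$ belongs to exactly $m$ of the families $\mathcal F_j$. So (4) gives
$$m\sigma-(m-1)\delta\le m\,I(W_i;Y)=m(\sigma-\delta),$$
and hence $\delta=0$.

*Step 4: the layers.* By Step 3, (9) and (5),
$$\alpha=H(W_i)\ge\sum_{i\in B\subseteq D}H(X_{i,B})\ge\sum_{i\in B\subseteq D}\lambda_B=\alpha.$$
Therefore $H(X_{i,B})=\lambda_B$, and $W_i$ is equivalent to its symbols. Likewise, the symbols with $j\in B$ are functions of $S_{i\to j}$ and have joint entropy $\beta=H(S_{i\to j})$. This proves property 3.

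Equality in (9) now shows that $X_{i,B}$ is a function of $W_{B\setminus i}$. In this statement we can replace each $W_l$, $l\in B\setminus i$, by $X_{l,B}$, one node at a time. Each replacement is valid because $I(W_l;W_{B\setminus l}\mid X_{l,B})=0$. Thus any $m$ coordinates of $X_B$ determine the last one. They are also independent by Step 1, so $H(X_B)=m\lambda_B$.

The tuples $X_B$ with $B\subseteq D$ are together equivalent to $W_D$, and hence to the message. By (5) and (2),
$$\sum_{B\subseteq D}H(X_B)=\frac{m(d+1)\alpha}{r}=M,$$
so they are mutually independent. This proves property 2.

Since the message is uniform, each $X_B$ is uniform on its support. Any $m$ of its coordinates are independent and equivalent to $X_B$, so each coordinate is uniform too. The coordinates all have entropy $\lambda_B$, and so they have a common number $q_B$ of values, with $\log q_B=\lambda_B$. This proves property 1. ∎

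When $n=d+1$, property 3 says that helpers only forward stored symbols, once the node contents are suitably labeled. The uncoded repair property of [4] is therefore shared by all $m$-optimal codes of this length.

### C. Linear Codes Between the Corner Points

**Theorem 4.** Suppose a linear code meets (1) with equality for some $2\le v\le d$. Then there are integers $\lambda_B\ge0$, indexed by the subsets of $I_n$ of size $v$ or $v+1$, that satisfy (5) and have the following property. After a change of basis at each node, the restriction of the code to any repair group $D$ is the direct sum, over $B\subseteq D$, of $\lambda_B$ single-parity-check codes on $B$.

*Proof.* Fix $D$, and identify $W_i$ and $S_{i\to j}$ with spaces of linear forms in the message. Let
$$P=\Big\{w\in\bigoplus_{i\in D}W_i:\sum_iw_i=0\Big\},\qquad K_i=\{w\in P:w_i=0\}.$$
The space $P$ consists of the parity checks on $D$. Repair of node $j$ provides a linear map $\phi_j:W_j\to P$ whose $j$-th component is the identity and whose $i$-th component lies in $S_{i\to j}$ for $i\ne j$. Put $E_jw=\phi_j(w_j)$. Then $E_jK_j=0$, and $w-E_jw\in K_j$ for all $w\in P$.

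We claim that $E_jK_i\subseteq K_i$ for $i\ne j$. Let $w\in K_i$ and $z=w-E_jw$. Then $z_j=0$ and $z_i=-(E_jw)_i\in S_{i\to j}$. Also $z_i=-\sum_{l\ne i,j}z_l$. By Lemma 2(b), $z_i=0$, which proves the claim.

Call a direct sum decomposition of $P$ *adapted* if each $K_i$ is the sum of its intersections with the summands. We start from the trivial decomposition and refine it once for each $j$.

Let $P'$ be a summand of an adapted decomposition. The projection $\pi$ onto $P'$ preserves every $K_i$. Hence the map $E=\pi E_j$ on $P'$ preserves every $K_i\cap P'$, vanishes on $K_j\cap P'$, and satisfies $w-Ew\in K_j\cap P'$. So $E$ is a projection with kernel $K_j\cap P'$. Splitting $P'$ into the image and kernel of $E$ keeps the decomposition adapted. Each new summand either lies in $K_j$ or meets it trivially.

After treating every $j$ and grouping the summands, we have
$$P=\bigoplus_{B\subseteq D}P_B,\qquad K_j=\bigoplus_{B\not\ni j}P_B,\qquad P_\emptyset=0.$$
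Choose a basis of each $P_B$, and put $\lambda_B=\dim P_B$. The map $w\mapsto w_i$ is onto $W_i$ with kernel $K_i$. Thus the $i$-th components of the basis vectors with $i\in B$ form a basis of $W_i$. In these coordinates, the code on $D$ is a direct sum of $\lambda_B$ single-parity-check codes on each $B$.

It follows that $\alpha=\sum_{B\ni i}\lambda_B$ and $M=\sum_B(|B|-1)\lambda_B$. Lemma 2(c) with $C=D\setminus i$ gives $\beta=\sum_{B\supseteq\{i,j\}}\lambda_B$. Substituting into the equality in (1) yields
$$\sum_B\lambda_B\,(|B|-v)(|B|-v-1)=0.$$
Every term is nonnegative, so only the sizes $v$ and $v+1$ occur. Finally, $\sum_{B\subseteq A}\lambda_B=|A|\alpha-H(W_A)$ for all $A\subseteq D$. By Möbius inversion, $\lambda_B$ does not depend on $D$. ∎

## VI. Sub-Packetization Analysis

### A. The Layers Form Designs

The numbers $\lambda_B$ do not depend on the repair group, yet (5) holds in every group. This is a strong constraint when there are many groups.

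**Lemma 3.** Let $e\le h\le d+1\le n$, and let $\mu$ be a real function on the $h$-subsets of $I_n$. Suppose that $\sum_{E\subseteq B\subseteq D}\mu(B)$ is the same for all repair groups $D$ and all $e$-subsets $E\subseteq D$. Then $\sum_{B\supseteq T}\mu(B)$ is the same for all sets $T$ of size $\min(h,\,n-d-1+e)$.

*Proof.* Put $w=n-d-1$. For disjoint sets $E,L$ with $|E|=e$ and $|L|=s\le w$, let $\nu(E,L)$ be the total weight of the sets $B$ that contain $E$ and miss $L$. By hypothesis, $\nu$ is constant when $s=w$.

For smaller $s$, sum $\nu(E,L')$ over all $w$-sets $L'\supseteq L$ disjoint from $E$. This counts each $B$ contributing to $\nu(E,L)$ exactly $\binom{n-h-s}{w-s}>0$ times. So $\nu(E,L)$ depends only on $s$. By inclusion-exclusion, the total weight of the sets containing $E\cup L$ is $\sum_{L'\subseteq L}(-1)^{|L'|}\nu(E,L')$, which also depends only on $s$. ∎

**Corollary 1.** Consider an $m$-optimal code, and let $t=\min(r,n-d+1)$. For a prime $p$, take each $r$-set $B$ with multiplicity equal to the exponent of $p$ in $q_B$. The result is a $t$-design, which is nonempty if and only if $p$ divides $K$. For a linear code, the multiplicities $\lambda_B$ also form a $t$-design.

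*Proof.* By (5), $\prod_{\{i,j\}\subseteq B\subseteq D}q_B=K$. Take exponents of $p$, or use (5) directly in the linear case, and apply Lemma 3 with $e=2$ and $h=r$. ∎

### B. The Optimality of Determinant Codes

**Theorem 5.** Consider an $m$-optimal code. Suppose that $n\ge d+m$, or that $n\ge d+2$ and repair is helper-independent. Then there is an integer $Q\ge2$ such that
$$N=Q^{M_m},\qquad N_d=Q^{\binom dm},\qquad K=Q^{\beta_m}.$$
In particular $\alpha\ge\binom dm$, and if the code is linear then $\alpha$ is a multiple of $\binom dm$. In the helper-independent case, moreover, $Q\ge n-d$.

*Proof.* It suffices for the first claims to show that all $q_B$ have a common value $Q$. The formulas then follow from (5) and (2), and $Q\ge2$ because $N\ge2$. In the linear case, $\log Q=\lambda_B$ is an integer.

If $n\ge d+m$, then $t=r$ in Corollary 1. Every prime thus has the same exponent in all the $q_B$.

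Now suppose that repair is helper-independent and $n\ge d+2$. Let $B,B'$ be $r$-sets with $|B\cap B'|=m$, and take $i\in B\cap B'$. Choose a set $J$ of $d-m$ nodes outside $B\cup B'$, which is possible because $n\ge d+2$.

In the repair group $B\cup J$, the only $r$-set that misses $J$ is $B$. By Theorem 3, the messages $(S_{i\to j})_{j\in J}$ therefore have joint entropy $\alpha-\lambda_B$. The same messages are used in the group $B'\cup J$, where their joint entropy is $\alpha-\lambda_{B'}$. Hence $q_B=q_{B'}$. Any two $r$-sets are joined by a chain of such exchanges, so $q_B$ is constant.

To bound $Q$, fix a node $i$ and a set $C$ of $m-1$ other nodes. Consider the $n-m$ symbols $U_l=X_{i,C\cup\{i,l\}}$, for $l\notin C\cup\{i\}$. By helper independence, each of them is a function of $S_{i\to j}$ for every $j\in C$.

Take any set $J$ of $d-m+1$ indices $l$, and let $D=C\cup\{i\}\cup J$. View each $U_l$ as a function of the independent coordinates $X_{i,B}$, $i\in B\subseteq D$, of $W_i$. It cannot depend on a coordinate for which some $j\in C$ lies outside $B$. The remaining coordinates are exactly the symbols indexed by $J$. So any $d-m+1$ of the $U_l$ are independent and uniform, and determine the rest. They form an $(n-m,\,d-m+1)$ MDS code over $Q$ letters, which forces $Q\ge n-d$. ∎

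Determinant codes have $\alpha=\binom dm$, so their sub-packetization is the smallest possible in both cases. Their field size is nearly optimal as well. For $n\ge2d$, every $m$-optimal code with helper-independent repair stores at least $\binom dm(\log_2n-1)$ bits per node, whereas determinant codes need only $\binom dm\lceil\log_2n\rceil$.

For linear codes, the conclusion extends to the points between the corners.

**Corollary 2.** Let $2\le v\le d$ and $n\ge d+v$. If a linear code meets (1) with equality for this $v$, then there are integers $a,b\ge0$ such that
$$(M,\alpha,\beta)=a\,(M_{v-1},\alpha_{v-1},\beta_{v-1})+b\,(M_v,\alpha_v,\beta_v).$$

*Proof.* Use the numbers $\lambda_B$ of Theorem 4. For $i\in D$, let $x$ and $y$ be the total weights of the sets $B$ with $i\in B\subseteq D$ of sizes $v$ and $v+1$ respectively. By (5), $x+y=\alpha$ and $(v-1)x+vy=d\beta$. So $x$ does not depend on $i$ or $D$.

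Lemma 3 with $e=1$ and $h=v$ shows that $\lambda_B$ has a constant value $a$ on the $v$-sets. By (5), the $(v+1)$-sets then satisfy the hypothesis of Lemma 3 with $e=2$. So $\lambda_B$ has a constant value $b$ on them. Counting symbols gives the formula. ∎

Thus, for $n\ge2d$, every linear code on the tradeoff curve between the MBR and MSR points has the same unnormalized parameters as a direct sum of determinant codes.

### C. Short Codes

**Theorem 6.**

1. Let $n=d+1$. An $m$-optimal code with a given $K$ exists if and only if $S_\lambda(2,r,n)$ contains a design for every prime power $p^\lambda$ that exactly divides $K$. Over any finite field, an $m$-optimal linear code with a given $\beta$ exists if and only if $S_\beta(2,r,n)$ contains a design.
2. Let $n=d+2$ and $q\ge\binom r2$. An $m$-optimal linear code over $\mathbb F_q$ with a given $\beta$ exists if and only if $S_\lambda(3,r,n)$ contains a design for $\lambda=\beta(m-1)/(d-m+1)$.

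In both cases the minimum sub-packetization is $d^{O(1)}$.

*Proof.* Necessity follows from Corollary 1 and (5). In the second case, (5) reads $\beta=\lambda_2-\lambda_3=\lambda(d-m+1)/(m-1)$. Sufficiency in the first case follows by taking the layered code of each design, and the product of these codes over the primes $p$. In the second case it is Theorem 2. The last claim follows from Proposition 2. ∎

For example, let $n=d+1=m^2+m+1$. An $m$-optimal code that repairs with one bit per helper exists if and only if there is a projective plane of order $m$. There is no plane of order 6 [19], so no $(43,42,42)$ code, linear or not, stores 258 bits with $\alpha=7$ and $\beta=1$. These parameters nevertheless lie exactly on the optimal tradeoff.

### D. An Asymptotic Analysis

**Theorem 7.** For every integer $s\ge1$ with $2s\le\min(m+1,\,n-d+1)$, every $m$-optimal code satisfies
$$\alpha\ge\frac{m+1}{s}\binom d{s-1}\left(1-\frac m{d+1}\right)^{2s-2}.$$

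*Proof.* Restrict the code to $n'=d+2s-1$ nodes. Corollary 1 gives a nonempty $2s$-design on these nodes. We use the multiplicities $\lambda_B$ for a linear code, and the exponents of a prime dividing $K$ otherwise. Since $n'\ge r+s$, Proposition 1 shows that the design has at least $\binom{n'}s$ blocks.

By (5), for all $i\in D$, at most $\alpha$ blocks satisfy $i\in B\subseteq D$. Averaging over $i$ and $D$ gives
$$\alpha\ge\binom{n'}s\frac{\binom dm}{\binom{n'}r}=\frac rs\binom{n'-1}{s-1}\prod_{x=d+1}^{n'-1}\left(1-\frac mx\right).$$
Now $n'-1\ge d$, and the product has $2s-2$ factors, each at least $1-m/(d+1)$. ∎

Fix $\epsilon>0$, and let $d\to\infty$ with $\epsilon d\le m\le(1-\epsilon)d$. For each fixed $s$ with $2s\le n-d+1$, Theorem 7 gives $\alpha=\Omega(d^s)$. Polynomial sub-packetization is therefore possible only if $n-d$ stays bounded. If $n-d\ge\epsilon d$, the choice $s=1+\lfloor\epsilon^2d/4\rfloor$ gives $\alpha=2^{\Omega(d)}$.

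## VII. Conclusion

Block designs entered the theory of regenerating codes as a way to build codes. For $k=d$, we have shown that every code at an interior corner of the tradeoff contains such designs. This determines the minimum sub-packetization for $n\ge d+m$, and for helper-independent repair with $n\ge d+2$: in both cases determinant codes are optimal. For $n\le d+2$, the problem is equivalent to the existence of 2-designs and 3-designs. At $n=d+2$, letting the repair messages depend on the helper set can reduce the sub-packetization from exponential to polynomial.

Several questions remain. For $d+3\le n<d+m$ we have not determined the minimum, and Proposition 3 shows that it can be far below $\binom dm$. Between the corners, our classification covers only linear codes. We also do not know how small the sub-packetization can be for codes that come close to the tradeoff without attaining it, or what the corresponding structure is when $k<d$.

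## Appendix: Proof of Lemma 1

The argument is that of Tian [12], who combined a chain rule bound of Duursma [11] with the conditional copies of Zhang and Yeung [23]. Write $W=W_D$ and $W_{>i}=(W_{i+1},\dots,W_{d+1})$. Put $R=\sum_iH(W_i)-H(W)$. For a finite random variable $Z$, let $\Psi(Z)=\sum_{i<j}H(S_{i\to j}\mid Z)$.

The messages $(S_{i\to j})_{i<j}$ and $W_{>j}$ together determine $W_j$. Expand their conditional entropy by the chain rule, taking $W_j$ first and then the messages in decreasing order of $i$. Since $W_{>i}$ determines everything that precedes $S_{i\to j}$ in this expansion,
$$H\big((S_{i\to j})_{i<j}\mid W_{>j},Z\big)\ge H(W_j\mid W_{>j},Z)+\sum_{i<j}H(S_{i\to j}\mid W_{>i},Z).$$
The left side is at most $\sum_{i<j}H(S_{i\to j}\mid Z)$. For $j=2$, it falls short of this bound by $I(S_{1\to2};W_{>2}\mid Z)$. Summing over $j$ gives
$$H(W\mid Z)+I(S_{1\to2};W_{>2}\mid Z)\le\Psi(Z)-\sum_{i<j}H(S_{i\to j}\mid W_{>i},Z).\tag{10}$$

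Let $Z_0$ be constant. Given $Z_s$, define $Z_{s+1}=(Y_1,\dots,Y_{d+1})$ as follows. Conditionally on $W$, the $Y_i$ are independent, and $Y_i$ is drawn from the conditional law of $(W_{>i},Z_s)$ given $W_i$. Then $(W_i,Y_i)$ has the same law as $(W_i,(W_{>i},Z_s))$. Consequently
$$\Psi(Z_{s+1})\le\sum_{i<j}H(S_{i\to j}\mid Y_i)=\sum_{i<j}H(S_{i\to j}\mid W_{>i},Z_s).\tag{11}$$
Conditional independence also gives
$$I(W;Z_{s+1})\le\sum_iI(W_i;Y_i)=\sum_iH(W_i)-H(W\mid Z_s)=R+I(W;Z_s).$$
Hence $H(W\mid Z_s)\ge H(W)-sR$.

Apply (10) to $Z_0,\dots,Z_{v-1}$, use (11), and add the results. Retaining the mutual information term only for $s=0$, we obtain
$$vH(W)-\binom v2R+I(S_{1\to2};W_{>2})\le\Psi(Z_0)-\Psi(Z_v)\le\sum_{i<j}H(S_{i\to j}).$$
Substituting the definition of $R$ proves the lemma. ∎

## References

[1] A. G. Dimakis, P. B. Godfrey, Y. Wu, M. J. Wainwright, and K. Ramchandran, "Network coding for distributed storage systems," *IEEE Trans. Inf. Theory*, 2010.

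[2] K. V. Rashmi, N. B. Shah, and P. V. Kumar, "Optimal exact-regenerating codes for distributed storage at the MSR and MBR points via a product-matrix construction," arXiv:1005.4178.

[3] N. B. Shah, K. V. Rashmi, P. V. Kumar, and K. Ramchandran, "Distributed storage codes with repair-by-transfer and non-achievability of interior points on the storage-bandwidth tradeoff," arXiv:1011.2361.

[4] C. Tian, V. Aggarwal, and V. A. Vaishampayan, "Exact-repair regenerating codes via layered erasure correction and block designs," arXiv:1302.4670.

[5] B. Sasidharan and P. V. Kumar, "High-rate regenerating codes through layering," arXiv:1301.6157.

[6] C. Tian, B. Sasidharan, V. Aggarwal, V. A. Vaishampayan, and P. V. Kumar, "Layered, exact-repair regenerating codes via embedded error correction and block designs," arXiv:1408.0377.

[7] M. Elyasi and S. Mohajer, "Determinant coding: A novel framework for exact-repair regenerating codes," *IEEE Trans. Inf. Theory*, 2016.

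[8] M. Elyasi and S. Mohajer, "Determinant codes with helper-independent repair for single and multiple failures," arXiv:1812.01142.

[9] N. Prakash and M. N. Krishnan, "The storage-repair-bandwidth trade-off of exact repair linear regenerating codes for the case $d=k=n-1$," arXiv:1501.03983.

[10] M. Elyasi, S. Mohajer, and R. Tandon, "Linear exact repair rate region of $(k+1,k,k)$ distributed storage systems: A new approach," in *Proc. IEEE ISIT*, 2015.

[11] I. M. Duursma, "Shortened regenerating codes," arXiv:1505.00178.

[12] C. Tian, "Exact storage–repair-bandwidth tradeoff for $(n,k,d=k)$ exact-repair regenerating codes," arXiv:2611.40189.

[13] M. Elyasi and S. Mohajer, "Cascade codes for distributed storage systems," arXiv:1901.00911.

[14] I. Duursma, X. Li, and H.-P. Wang, "Multilinear algebra for distributed storage," arXiv:2006.08911.

[15] S. Goparaju, I. Tamo, and R. Calderbank, "An improved sub-packetization bound for minimum storage regenerating codes," arXiv:1305.3498.

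[16] S. B. Balaji, M. Vajha, and P. V. Kumar, "On lower bounds on sub-packetization level of MSR codes and on the structure of optimal-access MSR codes achieving the bound," arXiv:1710.05876.

[17] O. Alrabiah and V. Guruswami, "An exponential lower bound on the sub-packetization of MSR codes," in *Proc. ACM STOC*, 2019.

[18] M. Elyasi and S. Mohajer, "A probabilistic approach towards exact-repair regeneration codes," arXiv:1510.02032.

[19] C. J. Colbourn and J. H. Dinitz, Eds., *Handbook of Combinatorial Designs*, 2nd ed. Chapman & Hall/CRC, 2007.

[20] D. K. Ray-Chaudhuri and R. M. Wilson, "On $t$-designs," *Osaka J. Math.*, vol. 12, 1975.

[21] G. Kuperberg, S. Lovett, and R. Peled, "Probabilistic existence of regular combinatorial structures," arXiv:1302.4295.

[22] V. Guruswami and M. Wootters, "Repairing Reed-Solomon codes," *IEEE Trans. Inf. Theory*, 2017.

[23] Z. Zhang and R. W. Yeung, "On characterization of entropy function via information inequalities," *IEEE Trans. Inf. Theory*, 1998.
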